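\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\qed}{\hbox{\rule{6pt}{6pt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Surface-Knots with Triple Point Number Two from
Non-abelian Cocycles of Coxeter Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower bound for the triple point number of a non-orientable surface in
$4$-space is obtained from quandle $2$-cocycles. The cocycles are defined on the
reflections of a Coxeter group and take values in a free product of groups of
order two. The bound is shown to be sharp for an explicit family of surfaces.

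As an application, a Klein bottle with triple point number two is constructed.
This settles the question of whether a connected surface can have this triple
point number. More generally, every positive even integer is shown to be the
triple point number of infinitely many connected non-orientable surfaces.
\end{abstract}

\section{Introduction}

A {\it surface-link} is a closed surface smoothly embedded in $\R^4$, orientable
or not. It is a {\it surface-knot} if it is connected. Its {\it triple point
number} $t(F)$ is the least number of triple points in a generic projection to
$\R^3$ of a surface isotopic to $F$. This is the counterpart of the crossing
number of a classical knot, and one of the first questions about it is how small
a positive value it can take.

The value one never occurs \cite{Sa00}. The value two occurs for a link of two
projective planes \cite{Sa01}, but not for spheres \cite{Sa05} or tori
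\cite{AY1}. To our knowledge, it has remained open whether any connected surface
has triple point number two, and no positive triple point number of a connected
non-orientable surface has been determined. The exact computations for
non-orientable links \cite{KO,Sa01} sort triple points by the components to which
their three sheets belong, and this information is lost when the surface is
connected.

In this paper we show that there is a Klein bottle with triple point number two,
and that the connected sum of $k$ copies of it has triple point number $2k$.
Surfaces are colored by reflections of a Coxeter group. The colors of a connected
surface are all conjugate, but ordered pairs of commuting colors can still lie in
many conjugacy classes, and these classes take the place of pairs of components.
They are recorded by a non-abelian $2$-cocycle in the sense of Andruskiewitsch
and Gra\~{n}a \cite{AG}. Its values are multiplied along loops in the surface, as
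was done along the components of a classical link by Carter, Elhamdadi,
Gra\~{n}a and Saito \cite{CEGS}.

Diagrams and colorings are reviewed in Section~\ref{prelim}. The cocycle is
constructed in Section~\ref{coxeter}, and it is used to define an integer
invariant in Section~\ref{invariant}. In Section~\ref{bound} this integer is
shown to be at most the number of triple points, by adding two estimates, one for
a diagram seen from above and one for the same diagram seen from below. The
examples, and a comparison with earlier results, are given in
Section~\ref{examples}.

\section{Preliminary} \label{prelim}

\subsection*{Diagrams and double curves}

We refer to \cite{CS} for surface diagrams. Let $F\subset \R^3\times\R$ be a
surface-link for which the projection $p:F\to\R^3$ is generic. The last
coordinate is called the height, and the {\it diagram} $D$ is $p(F)$ together
with the relative heights. Its singular set consists of double points, triple
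points and branch points. The components of $p(F)$ minus the singular set are
{\it faces}, and those of $\R^3\setminus p(F)$ are {\it regions}.

At a triple point a bottom, a middle and a top disk meet. They intersect in pairs
in three {\it strands}, denoted by $bm$, $bt$ and $mt$. By going straight along
the strands, the singular set is divided into immersed {\it double curves}. These
are circles, or arcs that join two branch points. Each double curve has a lower
and an upper preimage in $F$.

Let $\Lambda\subset F$ be the union of the lower preimages. We regard it as a
graph, in which closed edges without vertices are allowed. It has

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item a $4$-valent vertex on the bottom disk of each triple point, where the
lower preimages of $bm$ and $bt$ cross;
\item a $2$-valent vertex on the middle disk of each triple point, lying on the
lower preimage of $mt$;
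\item a $1$-valent vertex at each branch point.
\end{itemize}
The components of $F\setminus\Lambda$ are called {\it sheets}.

A small disk normal to a double circle meets the diagram in a cross. When the
cross is carried once around the circle, its upper and lower branches are
preserved, and so is the orientation of the disk. Hence it returns either by the
identity or by a rotation through $\pi$. In the first case both preimages of the
circle are two-sided curves in $F$. In the second case both are one-sided, and we
call the double circle {\it one-sided}.

\subsection*{Colorings and region labels}

Let $G$ be a group with a homomorphism $\sgn:G\to\{\pm1\}$, and let $X\subset G$
be a conjugation invariant set of involutions of sign $-1$. Write
$x^g=g^{-1}xg$. Then $X$ is a quandle under $x*y=x^y$.

A {\it coloring} of $F$ is a homomorphism $\rho:\pi_1(\R^4\setminus F)\to G$ that
takes meridians into $X$. Place the base point far above $F$. Each sheet has a
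meridian, joined vertically to the base point, and its image is the {\it color}
of the sheet and of the faces that come from it. Along an edge of $\Lambda$, if
the upper sheet has color $y$, then the sheets on the two sides of the edge have
colors $x$ and $x*y$ for some $x$. Conversely, every assignment of colors with
this property defines a coloring, by the Wirtinger presentation \cite{Ka}.
Orientations play no role, since the colors are involutions.

We call $(x,y)$ the {\it color pair} of the edge. The other side gives
$(x*y,y)$, so the color pair is well defined up to simultaneous conjugation. An
edge that ends at a branch point has $x=y$.

For a region $R$, let $v_R$ be the path that runs vertically through $R$ from the
base point to a point far below $F$. Let $R_0$ be the unbounded region. The
{\it label} of $R$ is $\rho(v_{R_0}v_R^{-1})\in G$. If $R$ and $R'$ are separated
by a face of color $x$, then $v_Rv_{R'}^{-1}$ is a meridian of that face, so their
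labels have the form $g$ and $gx$. In particular, the labels of the four
quadrants around an edge with color pair $(x,y)$ are, in cyclic order,
\begin{equation} \label{labels}
g,\quad gx,\quad gxy,\quad gy .
\end{equation}
Compare the weights on arcs in \cite{CEGS} and the region colorings in \cite{KO}.

\begin{lemma} \label{twice}
Let $C$ be a one-sided double circle that contains an edge with color pair
$(x,y)$, where $x\neq y$. Then $C$ passes through triple points at least twice.
\end{lemma}
{\it Proof.\/}
Follow the quadrant labeled $g$ in (\ref{labels}) once around $C$. It returns as
the opposite quadrant, whose label is $gxy$. On the way its label is multiplied
by one element of $X$ at each passage through a triple point, and is otherwise
constant. Since $gxy\ne g$, there is at least one passage. Since
$\sgn(gxy)=\sgn(g)$, the number of passages is even.
\qed

\medskip

Let $F^*$ be the image of $F$ under the reflection in the last coordinate. Its
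diagram $D^*$ is $D$ with all heights reversed. The reflection and the path
$v_{R_0}$ identify the groups of $F$ and $F^*$, so $\rho$ gives a coloring
$\rho^*$ of $F^*$.

\begin{lemma} \label{mirror}
If an edge has color pair $(x,y)$ in $D$, then the corresponding edge of $D^*$
has a color pair conjugate to $(y,x)$.
\end{lemma}
{\it Proof.\/}
Let a face of color $x$ separate regions $R$ and $R'$ with labels $g$ and $gx$.
Seen from below, its meridian is $v_{R'}^{-1}v_R$. Its color in $D^*$ is
therefore
$$\rho(v_{R_0}v_{R'}^{-1}\,v_Rv_{R_0}^{-1})=gxg^{-1}.$$
Thus the two faces that bound the quadrant labeled $g$ in (\ref{labels}) receive
the colors $gxg^{-1}$ and $gyg^{-1}$, and the second is now the lower one.
\qed

\subsection*{Tubes}

Let $\alpha\subset\R^3$ be an embedded arc that misses the singular set, is
transverse to the faces, and has its end points on faces. At each interior point
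of $\alpha\cap p(F)$ choose either ``over'' or ``under.'' Lift $\alpha$
accordingly to an arc in $\R^4$ that meets $F$ only in its end points, and do
surgery on $F$ along a thin $1$-handle around the lift. The diagram acquires a
tube around $\alpha$, and one small double circle at each interior intersection
point. No triple points or branch points are created. In particular the normal
Euler number, which is the signed number of branch points \cite{CS}, is
unchanged.

Suppose that $F$ is colored, and start the tube with the color of its initial
face. When a part of the tube with color $x$ passes under a face of color $y$,
change its color to $x*y$. When it passes over such a face, keep its color, and
give the color $y*x$ to the small disk that it cuts from the face. This defines a
coloring of the new surface, provided that the tube arrives with the color of its
terminal face.

\section{Coxeter groups and non-abelian $2$-cocycles} \label{coxeter}

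Let
$$W=\langle\, S \mid s^2=1,\ (st)^{m(s,t)}=1 \,\rangle$$
be a Coxeter group with $S$ finite. We call $W$ {\it admissible} if
$m(s,t)\in\{2,3,\infty\}$ for $s\ne t$, and any three distinct generators include
two with $m=\infty$. From now on $G=W$ is admissible, $\sgn$ takes each generator
to $-1$, and $X$ is the set of {\it reflections}, that is, of conjugates of
generators.

We use two standard facts \cite{Bou,Da}. The order of $st$ is $m(s,t)$, and every
finite subgroup of $W$ is conjugate into a finite subgroup generated by a subset
of $S$.

\begin{lemma} \label{three}
If two distinct reflections $y,z$ generate a finite group, then no third
reflection commutes with both of them.
\end{lemma}
{\it Proof.\/}
If $x$ were such a reflection, then $\langle x,y,z\rangle$ would be finite. By
admissibility it would be conjugate into a group of order $2$, $4$ or $6$
generated by one or two elements of $S$. The groups of order $2$ and $4$ contain
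at most two elements of sign $-1$. In the group of order $6$, distinct
involutions do not commute.
\qed

\medskip

Let $\Omega$ be the set of conjugacy classes of ordered pairs of distinct
commuting reflections, and let
$$H=\langle\, h_\omega\ (\omega\in\Omega)\mid h_\omega^2=1\,\rangle$$
be the corresponding free product of groups of order two. Denote by
$\chi_\omega:H\to\Z_2$ the homomorphism that takes $h_\omega$ to $1$ and the
other generators to $0$.

\begin{proposition} \label{cocycle}
There is a function $\beta:X\times W\to H$ with the following properties.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[{\rm (1)}] $\beta(x,gg')=\beta(x,g)\,\beta(x^g,g')$.
\item[{\rm (2)}] If $g$ commutes with $x$, then
$\beta(x^a,g^a)=\beta(x,a)^{-1}\beta(x,g)\,\beta(x,a)$ for all $a\in W$.
\item[{\rm (3)}] $\beta(x,x)=1$.
\item[{\rm (4)}] If $(x,y)\in\omega\in\Omega$, then $\beta(x,y)$ is conjugate to
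$h_\omega$.
\end{enumerate}
\end{proposition}
{\it Proof.\/}
For $x,y\in X$ put $b(x,y)=h_\omega$ if $(x,y)\in\omega\in\Omega$, and $b(x,y)=1$
if $(x,y)$ lies in no class of $\Omega$. For a word $w=a_1\cdots a_\ell$ in $S$,
define
$$\beta(x,w)=\prod_{j=1}^{\ell} b(x^{a_1\cdots a_{j-1}},a_j)
=\prod_{j=1}^{\ell} b(x,r_j),\qquad
r_j=a_1\cdots a_{j-1}\,a_j\,a_{j-1}\cdots a_1 .$$
Formula (1) holds for words. Hence $\beta$ descends to $W$ once we know that it
is trivial on the relators, for every $x$.

For $w=ss$ we get $b(x,s)^2=1$. For $w=(st)^m$ with $m=m(s,t)$ finite, we have
$r_j=(st)^{j-1}s$, so the list $r_1,\ldots,r_{2m}$ contains each of the $m$
reflections of $\langle s,t\rangle$ exactly twice. By Lemma~\ref{three}, at most
one of these reflections is different from $x$ and commutes with $x$. Thus
$\beta(x,w)$ is either $1$ or $h_\omega^2=1$. This proves (1).

Formula (2) follows by applying (1) to $a^{-1}ga$, since
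$\beta(x^a,a^{-1})=\beta(x,a)^{-1}$. By (2), it is enough to check (3) and (4)
when the second argument is a generator $s$, and then $\beta(x,s)=b(x,s)$.
\qed

\medskip

Applying (1) to $yz=z(y*z)$ and to $y^2=1$, we obtain
\begin{equation} \label{twococycle}
\beta(x,y)\,\beta(x*y,z)=\beta(x,z)\,\beta(x*z,y*z),\qquad
\beta(x,y)\,\beta(x*y,y)=1
\end{equation}
for $x,y,z\in X$. Thus $\beta$ restricts to a non-abelian quandle $2$-cocycle on
$X$ in the sense of \cite{AG}.

\begin{remark} {\rm
The function $\beta$ is a non-commutative form of the classical count of walls
crossed by a gallery \cite{Bou}: only the walls perpendicular to that of $x$ are
listed, and their order is kept. It is closely related to Brink's description of
the centralizer of a reflection \cite{Br}, which we do not need.
} \end{remark}

\begin{example} \label{groups} {\rm
For $n\ge3$, let $W_n$ have generators $s_0,\ldots,s_n$, with
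$$m(s_{i-1},s_i)=3\quad(1\le i\le n),\qquad m(s_0,s_n)=2,$$
and $m=\infty$ for all other pairs. For $k\geq 1$, let $W_{n,k}$ be obtained from
$k$ copies of $W_n$, with generators $s_i^{(j)}$, by identifying all the
$s_1^{(j)}$ to one generator $s_1$ and imposing no other relations. The pairs
with $m<\infty$ form a wedge of $k$ cycles of length $n+1\ge4$. This graph has no
triangles, so $W_{n,k}$ is admissible.
} \end{example}

\begin{lemma} \label{distinct}
The $2k$ pairs $(s_0^{(j)},s_n^{(j)})$ and $(s_n^{(j)},s_0^{(j)})$,
$1\le j\le k$, are mutually non-conjugate in $W_{n,k}$.
\end{lemma}
{\it Proof.\/}
There is a retraction of $W_{n,k}$ onto the $j$th copy of $W_n$ that takes the
generators of the other copies to $s_1$. It takes the pairs of the other copies
to $(s_1,s_1)$. So it suffices to show that $(s_0,s_n)$ and $(s_n,s_0)$ are not
conjugate in $W_n$.

Since $n\pi/3+\pi/2<(n-1)\pi$, there is a hyperbolic $(n+1)$-gon with $n$ angles
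$\pi/3$ and one right angle. By Poincar\'e's polygon theorem, the reflections in
its sides generate $W_n$, and the stabilizer of the right-angled vertex is
$\langle s_0,s_n\rangle$ (see \cite{Da}). This vertex is the only fixed point of
$s_0s_n$. An element that interchanges $s_0$ and $s_n$ by conjugation commutes
with $s_0s_n$, so it fixes the vertex. It then lies in the abelian group
$\langle s_0,s_n\rangle$, a contradiction.
\qed

\section{Knot invariants from the cocycles} \label{invariant}

\subsection*{Definitions}

Let $F$ be a surface-knot, and let $\rho$ be a coloring of $F$ by the reflections
of an admissible group $W$. Let $T$ be the boundary of a tubular neighborhood of
$F$, joined to the base point by a path. The projection $\pi_1(T)\to\pi_1(F)$ is
onto, and its kernel is the cyclic group generated by a meridian $\mu$. Every
$\lambda\in\pi_1(T)$ conjugates $\mu$ to $\mu^{\pm1}$, so $\rho(\lambda)$
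commutes with the involution $x=\rho(\mu)$.

By Proposition~\ref{cocycle}(1) and (3), the map
$\lambda\mapsto\beta(x,\rho(\lambda))$ is a homomorphism that kills $\mu$. It
therefore induces a homomorphism
$$\Psi:\pi_1(F)\longrightarrow H .$$
By Proposition~\ref{cocycle}(2), a change of path, or a conjugation of $\rho$,
changes $\Psi$ only by a conjugation. Hence the classes
$$u_\omega=\chi_\omega\circ\Psi\in H^1(F;\Z_2),\qquad\omega\in\Omega,$$
depend only on $F$ and $\rho$.

\begin{definition} {\rm
We denote by $r(F,\rho)$ the number of $\omega\in\Omega$ such that
$u_\omega\cup u_\omega\ne0$ in $H^2(F;\Z_2)=\Z_2$.
} \end{definition}

Neither a diagram nor an orientation of $\R^4$ enters the definition. Thus
$r(F,\rho)$ is preserved when $F$ and $\rho$ are transported by a diffeomorphism
of $\R^4$. In particular it is an isotopy invariant of the colored surface, and
\begin{equation} \label{same}
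r(F^*,\rho^*)=r(F,\rho).
\end{equation}

\subsection*{Computations}

\begin{lemma} \label{beads}
Let $\gamma$ be a loop in $F$ that misses the vertices of $\Lambda$ and is
transverse to its edges. Suppose that at its $j$th intersection with $\Lambda$,
$1\le j\le\ell$, it leaves a sheet of color $x_j$ and passes under a sheet of
color $y_j$. Then $\Psi(\gamma)$ is conjugate to
$\beta(x_1,y_1)\cdots\beta(x_\ell,y_\ell)$.
\end{lemma}
{\it Proof.\/}
Away from the branch points the vertical direction is not tangent to $F$, so
pushing $\gamma$ slightly upward gives a lift $\lambda$ of $\gamma$ to $T$. The
vertical half-cylinder above $\lambda$ meets $F$ exactly in the $\ell$ points
that lie over $\gamma\cap\Lambda$. Hence $\rho(\lambda)=y_1\cdots y_\ell$. Since
$x_{j+1}=x_j*y_j$, the claim follows from Proposition~\ref{cocycle}(1).
\qed

\medskip

Give each edge of $\Lambda$ with color pair $(x,y)$ the coefficient
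$\chi_\omega(\beta(x,y))\in\Z_2$, and call the resulting $1$-chain $Z_\omega$.
The second equation of (\ref{twococycle}) shows that the coefficient does not
depend on the side from which $x$ is read. The first equation shows that the
boundary of $Z_\omega$ vanishes at the $4$-valent vertices. It vanishes at a
$2$-valent vertex because the two edges there have the same color pair, and at a
branch point because $\beta(x,x)=1$. Thus $Z_\omega$ is a cycle, and by
Lemma~\ref{beads} it is Poincar\'e dual to $u_\omega$. In terms of the mod $2$
intersection form of $F$,
\begin{equation} \label{count}
r(F,\rho)=\#\{\omega\in\Omega\mid Z_\omega\cdot Z_\omega=1\}.
\end{equation}

Proposition~\ref{cocycle}(3) and (4) give the coefficients of the edges whose two
colors commute:
\begin{equation} \label{visible}
\mbox{if $xy=yx$, then}\quad
\chi_\omega(\beta(x,y))=1\ \Longleftrightarrow\ (x,y)\in\omega .
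\end{equation}
An edge whose colors do not commute may lie in $Z_\omega$ for many different
$\omega$.

\section{A lower bound for the number of triple points} \label{bound}

Fix a diagram $D$ of a surface-knot $F$, and a coloring $\rho$ by the reflections
of an admissible group. A double circle is {\it special} if it is one-sided and
the color pairs of all its edges lie in a single class of $\Omega$. A strand at a
triple point is special if it lies on a special circle.

\begin{proposition} \label{oneside}
Let $\sigma$ be the number of special circles of $D$, and let $v$ be the number
of triple points at which neither $bm$ nor $bt$ is special. Then
$r(F,\rho)\le\sigma+v$.
\end{proposition}
{\it Proof.\/}
Let $\Omega'\subset\Omega$ consist of the classes that do not occur on special
circles. At most $\sigma$ classes are omitted. By (\ref{count}), it suffices to
show that $Z_\omega\cdot Z_\omega=1$ for at most $v$ classes $\omega\in\Omega'$.

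Let $\Lambda'\subset\Lambda$ be the union of the lower preimages of the double
curves that are not special, and let $\Lambda_1,\Lambda_2,\ldots$ be its
components. The vertices of $\Lambda'$ have valence $1$, $2$ or $4$. If
$\Lambda_i$ has $v_i$ vertices of valence $4$, then
$$\sum_i v_i=v,\qquad \chi(\Lambda_i)\ge -v_i ,$$
where $\chi$ is the Euler characteristic. By (\ref{visible}), the cycle
$Z_\omega$ is carried by $\Lambda'$ for each $\omega\in\Omega'$. Write
$Z_\omega=\sum_iZ_{\omega,i}$, where the cycle $Z_{\omega,i}$ is carried by
$\Lambda_i$. The $\Lambda_i$ are disjoint, so
$$Z_\omega\cdot Z_\omega=\sum_iZ_{\omega,i}\cdot Z_{\omega,i}.$$
Let $r_i$ be the number of $\omega\in\Omega'$ with
$Z_{\omega,i}\cdot Z_{\omega,i}=1$. It remains to prove that $r_i\le v_i$.

Let $N_i$ be a thin regular neighborhood of $\Lambda_i$ in $F$, and let
$f_i\geq 1$ be the number of its boundary circles. These circles meet $\Lambda$
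only in edges of special circles.

\smallskip

{\it Case $1$: $f_i\ge2$.}
Let $H'$ be the quotient of $H$ obtained by killing the $h_\omega$ with
$\omega\notin\Omega'$. It is the free product of the groups
$\langle h_\omega\rangle$, $\omega\in\Omega'$. By Lemma~\ref{beads} and
Proposition~\ref{cocycle}(4), the image under $\Psi$ of a boundary circle of
$N_i$ is a product of conjugates of killed generators. Hence $\Psi$ induces a
homomorphism $\pi_1(\widehat N_i)\to H'$, where $\widehat N_i$ is the closed
surface obtained by capping the boundary of $N_i$ with disks. For
$\omega\in\Omega'$, the pull-back of $\chi_\omega$ to $\widehat N_i$ is
Poincar\'e dual to $Z_{\omega,i}$.

The classifying space of $H'$ is a wedge of copies of $\R P^\infty$, so
$\chi_\omega\cup\chi_{\omega'}=0$ for $\omega\ne\omega'$. It follows that
$Z_{\omega,i}\cdot Z_{\omega',i}=0$. The $r_i$ cycles in question are therefore
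orthonormal, and so they are linearly independent in $H_1(\widehat N_i;\Z_2)$.
Thus
$$r_i\le\dim H_1(\widehat N_i;\Z_2)=2-\chi(\Lambda_i)-f_i\le v_i .$$

{\it Case $2$: $f_i=1$.}
The circle $\partial N_i$ runs along both sides of every edge of $\Lambda_i$. It
crosses only edges whose two colors commute, and the color of the sheet does not
change at such a crossing. Hence all the sheets adjacent to $\Lambda_i$ have one
color $x$. Consequently the upper color $y$ of every edge of $\Lambda_i$
satisfies $x*y=x$, that is, it commutes with $x$.

The graph $\Lambda_i$ is a union of lower preimages of entire double curves. We
claim that the conjugacy class of the color pair is constant along each of these
curves. On a strand $mt$ the pair does not change. On a strand $bm$ it is
conjugated by the color of the top disk. On a strand $bt$ the upper color does
not change, and the lower color is $x$ both before and after the triple point.
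This proves the claim.

By (\ref{visible}), $Z_{\omega,i}$ is then the sum of those curves whose color
pairs lie in $\omega$. None of them ends at a branch point, since the two colors
are equal there. None of them is one-sided, since it would then be special. So
$Z_{\omega,i}$ is a sum of two-sided closed curves. Self-intersection is additive
modulo $2$ and vanishes on two-sided curves, so $r_i=0$.
\qed

\begin{theorem} \label{main}
For every coloring $\rho$ of a surface-knot $F$ by the reflections of an
admissible Coxeter group,
$$t(F)\ge r(F,\rho).$$
\end{theorem}
{\it Proof.\/}
By the isotopy invariance of $r=r(F,\rho)$, we may assume that the diagram $D$
has $t(F)$ triple points. The diagrams $D$ and $D^*$ have the same one-sided
circles, and by Lemma~\ref{mirror} they have the same special circles. The
strands $bm$ and $mt$ are interchanged in $D^*$. Let $v^*$ be the number of
triple points of $D$ at which neither $mt$ nor $bt$ is special.
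Proposition~\ref{oneside}, applied to $D$ and to $D^*$, gives with (\ref{same})
$$2r\le 2\sigma+v+v^* .$$
Let $d$ be the total number of special strands at all triple points. By
Lemma~\ref{twice} we have $2\sigma\le d$, and so $2r\le d+v+v^*$.

We compute the contribution of one triple point to $d+v+v^*$. Its three strands
cannot all be special: the colors of the three faces that bound an octant would
then be distinct and pairwise commuting, contrary to Lemma~\ref{three}. The
remaining possibilities are as follows.

\begin{center}
\begin{tabular}{||l||c|c|c||c||} \hline \hline
Special strands & $d$ & $v$ & $v^*$ & Total \\ \hline \hline
none      & 0 & 1 & 1 & 2 \\ \hline
$bm$ only & 1 & 0 & 1 & 2 \\ \hline
$mt$ only & 1 & 1 & 0 & 2 \\ \hline
$bt$ only & 1 & 0 & 0 & 1 \\ \hline
any two   & 2 & 0 & 0 & 2 \\ \hline
\end{tabular}
\end{center}
Each triple point contributes at most $2$, and therefore $2r\le 2t(F)$.
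\qed

\section{Triple point numbers of non-orientable surface-knots} \label{examples}

\subsection*{Constructions}

We start from a link due to Satoh. The following statement is the case $N=1$ of
the family of links with triple point number $2N$ in \cite{Sa01}.

\begin{lemma} {\bf \cite{Sa01}} \label{satoh}
There is a surface-link $P\cup P'$ of two projective planes, with normal Euler
numbers $2$ and $-2$, that has a diagram with two triple points and whose group
is the quaternion group
$Q_8=\langle a,b\mid aba=b,\ bab=a\rangle$.
\end{lemma}

The group $H_1(\R^4\setminus(P\cup P'))=\Z_2\oplus\Z_2$ has the meridians $\mu$
of $P$ and $\mu'$ of $P'$ as a basis. So for any commuting reflections $x$ and
$y$ there is a coloring in which all sheets of $P$ have color $x$ and all sheets
of $P'$ have color $y$.

\begin{lemma} \label{longitude}
This coloring takes a push-off of a one-sided loop in $P$ to $y$ or $xy$, and a
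push-off of a one-sided loop in $P'$ to $x$ or $xy$.
\end{lemma}
{\it Proof.\/}
The meridian $\mu$ is non-zero in homology, so it has order $4$ in $Q_8$. The
normal bundle of $P$ is non-orientable along a one-sided loop. A push-off
$\lambda$ of such a loop therefore satisfies
$\lambda^{-1}\mu\lambda=\mu^{-1}\ne\mu$. Hence $\lambda\notin\langle\mu\rangle$.
Since $\langle\mu\rangle$ contains the commutator subgroup, $\lambda$ is
homologous to $\mu'$ or to $\mu+\mu'$. The same argument applies to $P'$.
\qed

\begin{example} \label{klein} {\rm
Let $n\ge3$. Take the diagram of Lemma~\ref{satoh}, and place round spheres
$F_1,\ldots,F_{n-1}$, bounding disjoint balls, in its unbounded region. Put
$F_0=P$ and $F_n=P'$, and color $F_i$ by the generator $s_i$ of $W_n$. This is a
coloring because $s_0$ and $s_n$ commute.

For $i=1,\ldots,n$, attach a tube that starts on $F_{i-1}$, passes once under
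$F_i$ and then once under $F_{i-1}$, passes over every other face that it meets,
and ends on $F_i$. The core arcs are taken to be disjoint. Since
$m(s_{i-1},s_i)=3$, the tube arrives with the color
$$(s_{i-1}*s_i)*s_{i-1}=s_{i-1}s_is_{i-1}s_is_{i-1}=s_i ,$$
so the coloring extends.

The tubes join two projective planes and $n-1$ spheres in a chain. The result is
a Klein bottle $K_n$ with normal Euler number $0$, given by a diagram with
exactly two triple points.
} \end{example}

\begin{proposition} \label{sum}
Let $n\ge3$ and $k\ge1$. Let $F'$ be any surface-knot, and let $F$ be the
connected sum of $F'$ and $k$ copies of $K_n$. Then
$$2k\le t(F)\le 2k+t(F').$$
\end{proposition}
{\it Proof.\/}
Place $k$ copies of the diagram of $K_n$ and a minimal diagram of $F'$ in
disjoint balls. Form the connected sum by tubes in the unbounded region, attached
to each copy of $K_n$ on its sphere $F_1$. This gives the upper bound.

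Color the $j$th copy of $K_n$ by the $j$th copy of $W_n$ in $W_{n,k}$. Color $F'$
and the new tubes by $s_1$. This defines a coloring $\rho$ of $F$. With respect
to the intersection form, $H_1(F;\Z_2)$ is the orthogonal sum of $H_1(F';\Z_2)$
and a subspace with orthonormal basis
$\gamma_1,\gamma_1',\ldots,\gamma_k,\gamma_k'$. Here $\gamma_j$ and $\gamma_j'$
are one-sided loops in the $j$th copies of $P$ and $P'$, chosen to miss the small
disks where tubes are attached or pass through.

By Lemma~\ref{beads}, every $u_\omega$ vanishes on $H_1(F';\Z_2)$, because
$\beta(s_1,s_1)=1$. The loops $\gamma_j$ and $\gamma'_j$ cross the same edges,
with the same colors, as they did before the tubes were attached. By
Lemma~\ref{longitude} and Proposition~\ref{cocycle}, the element $\Psi(\gamma_j)$
is conjugate to $h_\omega$, where $\omega$ is the class of
$(s_0^{(j)},s_n^{(j)})$. In the same way $\Psi(\gamma_j')$ is conjugate to the
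generator that belongs to $(s_n^{(j)},s_0^{(j)})$.

These $2k$ classes are distinct by Lemma~\ref{distinct}. For each of them,
$u_\omega$ is non-zero on exactly one basis loop, so it is Poincar\'e dual to
that loop and $u_\omega\cup u_\omega\ne0$. Hence $r(F,\rho)\ge2k$, and
Theorem~\ref{main} gives the lower bound.
\qed

\subsection*{Values of the triple point number}

The earlier results closest to Proposition~\ref{sum} are the following.

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item
Satoh excluded the value one \cite{Sa00}, and the values two and three for
spheres \cite{Sa05}. Al Kharusi and Yashiro \cite{AY1,AY2} excluded two and three
for tori. Their arguments also use intersection numbers of preimages of double
curves.

\item
Satoh and Shima \cite{SS04,SS05}, Satoh \cite{Sa16} and Inoue \cite{In} used
quandle $3$-cocycles to show that certain twist-spun spheres have triple point
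numbers $4$, $6$ and $8$.

\item
Satoh \cite{Sa01} realized every even number by a non-orientable link with two
components. Kamada and Oshiro \cite{KO} treated such links with symmetric quandle
cocycles. For links, double curves and triple points that involve different
components also give bordism invariants \cite{CKSS}.

\item
Carter, Oshiro and Saito \cite{COS} showed, with symmetric quandle cocycles, that
connected non-orientable surfaces can have arbitrarily large triple point
numbers. They obtained lower bounds rather than exact values.
\end{itemize}

The {\it genus} of a connected non-orientable surface is the number of its
projective plane summands. We can now state the main result.

\begin{theorem}
The Klein bottle $K_3$ has triple point number two.

More generally, let $k\ge1$ and $h\ge2k$, and let $e$ be an integer with
$e\equiv2h\pmod4$ and $|e|\le2(h-2k)$. Then there are infinitely many
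non-orientable surface-knots of genus $h$, normal Euler number $e$, and triple
point number exactly $2k$.
\end{theorem}
{\it Proof.\/}
For the first statement, apply Proposition~\ref{sum} with $k=1$ and with $F'$ an
unknotted sphere.

For the second, write $h-2k=a+b$ and $e=2(a-b)$ with integers $a,b\ge0$. The two
unknotted projective planes have normal Euler numbers $2$ and $-2$, and each has
a diagram without triple points. Let $F'$ be the connected sum of $a$ copies of
the first and $b$ copies of the second, so that $t(F')=0$. For every $n\ge3$, the
surface $F$ of Proposition~\ref{sum} has genus $h$, normal Euler number $e$, and
$t(F)=2k$.

The coloring in the proof of that proposition maps the group of $F$ onto
$W_{n,k}$, which retracts onto $W_n$. Any assignment of transpositions in the
symmetric group $\Sigma_3$ to $s_0,\ldots,s_n$, with the same value on $s_0$ and
$s_n$, defines a homomorphism $W_n\to\Sigma_3$. So the group of $F$ has at least
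$3^n$ homomorphisms to $\Sigma_3$. A finitely generated group has only finitely
many, and therefore infinitely many different surface-knots occur as $n$ varies.
\qed

\medskip

Together with \cite{Sa00}, this shows that the least positive triple point number
of a surface-knot is two. By Proposition~\ref{sum}, the triple point numbers of
these examples cannot be lowered by a connected sum with any surface-knot.

\begin{remark} {\rm
The invariant $r(F,\rho)$ vanishes when $F$ is orientable, since cup squares then
vanish on $H^1(F;\Z_2)$. We do not decide whether a projective plane, or an
orientable surface of genus at least two, can have triple point number two. Nor
do we decide whether the value three occurs.
} \end{remark}

\end{document}
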